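\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title[Quermassintegral inequalities by Perron's method]{The quermassintegral
inequalities for $k$-convex starshaped domains by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quermassintegral inequalities of Guan and Li without a curvature
flow and without any existence or regularity theorem for nonlinear equations.
A Perron envelope and a sup-convolution give a Brunn--Minkowski inequality for
parallel domains, and the theorem is its derivative.
\end{abstract}

\maketitle

The Alexandrov--Fenchel inequalities \cite{Al} compare consecutive
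quermassintegrals of a convex body. To state them, let
$\Omega\subset\R^{n+1}$ be a bounded domain with smooth boundary $M$. Write $X$
for the position vector, $\nu$ for the outer unit normal, $u=X\cdot\nu$ for the
support function, $h$ for the shape operator and $\kappa$ for the principal
curvatures. Let $\sigma_j$ be the $j$th elementary symmetric function and
$H_j=\sigma_j(\kappa)/\binom nj$. Dividing each quermassintegral by its value on
the unit ball $B$, we obtain
\[
W_{-1}(\Omega)=\frac{|\Omega|}{|B|},\qquad
W_j(\Omega)=\frac1{|\Sn|}\int_M H_j\,d\mu\quad(0\le j\le n).
\]
For convex $\Omega$ and $0\le m\le n-1$ the inequalities read
\begin{equation}\label{AF}
W_{m-1}(\Omega)^{\frac1{n+1-m}}\le W_m(\Omega)^{\frac1{n-m}}.
\end{equation}
When $m=0$ this is the isoperimetric inequality, which needs no convexity.

\begin{defi}
Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The domain $\Omega$ is
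$k$-convex if $\kappa\in\overline\Gamma_k$ on $M$. It is starshaped if, for some
choice of origin, $t\overline\Omega\subset\overline\Omega$ for $0\le t\le1$;
this implies $u\ge0$. We call $\Omega$ admissible if $\kappa\in\Gamma_k$ and
$u>0$ on $M$.
\end{defi}

\begin{theo}[Guan--Li \cite{GL}]\label{main}
If $\Omega$ is $k$-convex and starshaped, then \eqref{AF} holds for
$0\le m\le\min\{k,n-1\}$, with equality only for balls.
\end{theo}

The problem for $k$-convex domains goes back to Trudinger \cite{Tr}. Guan and Li
showed that the ratio of the two sides of \eqref{AF} is monotone along the flow
with speed $H_{k-1}/H_k$. They then quoted the theorem of Gerhardt \cite{Ge} and
Urbas \cite{Ur} that this flow stays smooth and becomes round. That theorem
carries the analysis: curvature estimates, the Krylov--Evans and Schauder
theories, and convergence. Recently Wang and Yang \cite{WY1} gave an elliptic
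proof for admissible domains, extending the potential-theoretic method of
Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. It rests on smooth solutions of
a nonlinear exterior problem, which they construct in \cite{WY2}.

The proof below needs none of this analysis. It never differentiates an
equation, and it never follows $W_k$ along a deformation. Fix $1\le k\le n-1$
and put
\[
\ell=n+1-k,\qquad R(\Omega)=W_{k-1}(\Omega)^{1/\ell},
\]
so that $R$ of a ball is its radius. The case $m=k$ of \eqref{AF} is the
derivative at $r=0$ of the following inequality for the inner parallel domains
$\Omega_{-r}=\{x\in\Omega:\operatorname{dist}(x,M)>r\}$.

\begin{prop}\label{BM}
If $\Omega$ is admissible and $r>0$ is small, then
$R(\Omega_{-r})\le R(\Omega)-r$.
\end{prop}

To prove it we use a convex cone of subsolutions $e^{p\psi}$, with $p$ large,
along whose level sets $\{\psi=t\}$ the radius $R$ grows at least like $e^t$.
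For a Perron envelope built on $\Omega$ the growth is almost exactly $e^t$. A
sup-convolution moves its level sets inward by about $re^t$ and produces a
subsolution built on $\Omega_{-r}$. We compare the two on large spheres.

Several ingredients are borrowed. The speed $H_{k-1}/H_k$ and the use of local
variations in the equality case come from \cite{GL}. Level set formulations of
inverse flows, and their approximation by elliptic equations with an exponent,
appear in \cite{HI,Mo,AFM,WY1}. Bounding second derivatives of an envelope by
averaging over symmetries is an idea of Bedford and Taylor \cite{BT}.
Alexandrov reflection was applied to expanding flows by Chow and Gulliver
\cite{CG}. Convolution of solutions is a known route to convexity and to
Brunn--Minkowski inequalities; see \cite{Bo,ALL,Sa}, and \cite{Ak} for nonconvex
sets. As far as we know, the choice of cone and the passage through
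Proposition~\ref{BM} are new.

\medskip

We use the following standard facts \cite{CNS,HS,Re}, in which $\sigma_j$ and
$\Gamma_j$ are applied to symmetric matrices through their eigenvalues.
\begin{itemize}
\item $\Gamma_j$ is an open convex cone, and $A+P\in\Gamma_j$ if
$A\in\overline\Gamma_j$ and $P>0$. The restriction of a matrix in
$\Gamma_{j+1}$ to a hyperplane lies in $\Gamma_j$.
\item $\sigma_{j+1}/\sigma_j$ is concave and nondecreasing on $\Gamma_{j+1}$,
and extends continuously by zero to the boundary.
\item Newton's inequality $H_{j-1}H_{j+1}\le H_j^2$ holds, and equality with
$H_j\ne0$ occurs only at umbilic points.
\item The Newton tensors $T_0=I$, $T_j(A)=\sigma_j(A)I-T_{j-1}(A)A$ satisfy
$\operatorname{tr}(T_jA)=(j+1)\sigma_{j+1}(A)$, and they are divergence free when
$A$ is a Hessian. If $e$ is a unit vector and $A'=A|_{e^\perp}$, then
$T_j(A)e\cdot e=\sigma_j(A')$ and
\begin{equation}\label{rank1}
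\sigma_{j+1}(A+t\,e\otimes e)=\sigma_{j+1}(A)+t\,\sigma_j(A').
\end{equation}
\item If $\partial_tX=f\nu$, then $\partial_t\nu=-\nabla f$,
$\partial_th=-\nabla^2f-fh^2$, and
\begin{equation}\label{var}
\frac{d}{dt}W_j=\frac{n-j}{|\Sn|}\int_MfH_{j+1}\,d\mu\qquad(0\le j<n).
\end{equation}
\end{itemize}
We also use that $C^{1,1}$ functions and semiconvex functions have second order
Taylor expansions almost everywhere (Rademacher, Alexandrov; see \cite{EG}).

For matrices $A$ of size $n+1$ and $A'$ of size $n$, set
\[
Q(A)=\frac k\ell\,\frac{\sigma_{k+1}(A)}{\sigma_k(A)},\qquad
q(A')=\frac k\ell\,\frac{\sigma_k(A')}{\sigma_{k-1}(A')},
\]
so that $q(h)=H_k/H_{k-1}$. If $A'=A|_{e^\perp}\in\Gamma_k$, then \eqref{rank1}
shows that $A+te\otimes e\in\Gamma_{k+1}$ for large $t$ and that
$Q(A+te\otimes e)\to q(A')$, locally uniformly in $(A,e)$. As $Q$ is
nondecreasing,
\begin{equation}\label{Qq}
Q(A)\le q(A|_{e^\perp})\qquad\text{for }A\in\Gamma_{k+1}.
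\end{equation}
An admissible domain is $\{\varphi<1\}$ for a $1$-homogeneous function
$\varphi$, its gauge, which is smooth and positive off the origin. On $M$ we
have $|D\varphi|=1/u$ and
$D^2\varphi^s=s\bigl(D^2\varphi+(s-1)D\varphi\otimes D\varphi\bigr)$. Hence
\begin{equation}\label{gauge}
D^2\varphi^s\in\Gamma_{k+1}\ \text{ for large }s,\qquad
s^{-1}Q(D^2\varphi^s)\to q(h)/u\ \text{ uniformly on }M.
\end{equation}

\begin{lemm}\label{mono}
If $\Omega\subset\Omega'$ are admissible, then $R(\Omega)\le R(\Omega')$.
\end{lemm}

\begin{proof}
The gauges satisfy $\varphi\ge\varphi'$. For large $s$ the functions
$(1-t)\varphi^s+t(\varphi')^s$, $0\le t\le1$, have Hessian in $\Gamma_{k+1}$ off
the origin. Their unit sublevel sets are therefore admissible, and they increase
from $\Omega$ to $\Omega'$. Apply \eqref{var} with $j=k-1$ and $f\ge0$.
\end{proof}

\medskip

We now introduce the subsolutions. For $p>2$ let
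\[
\CC=\{(b,\xi,A):\ b\ge0,\ A\in\overline\Gamma_{k+1},\ p\,b\,Q(A)\ge|\xi|^2\}.
\]
Since $\sqrt{bQ(A)}$ is concave, $\CC$ is a closed convex cone. It is stable
under increasing $b$ or $A$.

\begin{defi}
A continuous function $w$ is a subsolution if the jets
$(\hat w,D\hat w,D^2\hat w)$ of its mollifications $\hat w$ lie in $\CC$.
\end{defi}

Equivalently, $w$ satisfies in the sense of distributions the linear
inequalities that define $\CC$. So the notion is local, and it is preserved by
positive linear combinations, by composition with similarities of $\R^{n+1}$,
and by locally uniform limits. A $C^{1,1}$ subsolution has its jet in $\CC$
almost everywhere. A semiconvex function with its jet in $\CC$ almost everywhere
is a subsolution, because the singular part of its Hessian is nonnegative.

The maximum of two subsolutions is a subsolution. Indeed, by approximation we
may take $w_1,w_2$ smooth and positive. The jet of $(w_1^s+w_2^s)^{1/s}$, $s>1$,
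is a positive combination of their jets plus a nonnegative matrix, and we let
$s\to\infty$.

Suppose that the jet of $w=e^{p\psi}$ lies in $\CC$ at a point where $Dw\ne0$.
Then $D^2w\in\Gamma_{k+1}$, and its restriction to $Dw^\perp$ is $|Dw|$ times
the shape operator of the level set. By \eqref{Qq}, that level set satisfies
\begin{equation}\label{E}
\kappa\in\Gamma_k,\qquad E:=H_k-|D\psi|H_{k-1}\ge0 .
\end{equation}
Suppose further that $w$ is a smooth subsolution whose level sets $\{\psi=t\}$,
$t_1\le t\le t_2$, are regular and bound admissible domains $\Omega_t$. They
move with speed $1/|D\psi|$, so \eqref{var} and the coarea formula give
\begin{align}
\Bigl[R(\Omega_t)^\ell\Bigr]_{t_1}^{t_2}
&=\frac{\ell}{|\Sn|}\int_{\{t_1<\psi<t_2\}}H_k\,dx,\label{mass}\\
\Bigl[e^{-\ell t}R(\Omega_t)^\ell\Bigr]_{t_1}^{t_2}
&=\frac{\ell}{|\Sn|}\int_{\{t_1<\psi<t_2\}}e^{-\ell\psi}E\,dx\ \ge0.
\label{growth}
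\end{align}

\begin{lemm}\label{lower}
Let $w$ be a locally Lipschitz subsolution on $\R^{n+1}$. Suppose that $w\le1$
on an admissible domain $\Omega$, and that $x\cdot Dw\ge c>0$ almost everywhere
on $\{w>1\}$. Then for every $\rho>0$,
\[
\min_{|x|=\rho}w\le2\max\{1,\rho/R(\Omega)\}^p .
\]
\end{lemm}

\begin{proof}
Suppose $2<b<\min_{|x|=\rho}w$, so that $\overline\Omega\subset B_\rho$. A close
mollification $\hat w$ satisfies $\hat w<2$ on $\overline\Omega$, $\hat w>b$ on
$\partial B_\rho$, and $x\cdot D\hat w>0$ on $B_\rho\cap\{\hat w\ge2\}$. Its
level sets in $B_\rho$ with values in $[2,b]$ thus bound admissible domains
between $\Omega$ and $B_\rho$. By \eqref{growth} and Lemma~\ref{mono},
$(b/2)^{1/p}R(\Omega)\le\rho$.
\end{proof}

\medskip

The next two statements produce a subsolution for which Lemma~\ref{lower} is
almost sharp.

\begin{prop}\label{env}
Let $\Omega$ be admissible, with gauge $\varphi$. There are constants
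$\varepsilon\in(0,1)$ and $L,a>0$ such that for every large $p$ there is a
locally Lipschitz subsolution $w=e^{p\psi}$ on $\R^{n+1}$, locally $C^{1,1}$ off
the origin, with the following properties.
\begin{enumerate}
\item[(i)] $w\ge\frac12\varphi^{\varepsilon p}$ everywhere, and $w\le1$ on
$\Omega$.
\item[(ii)] $x\cdot D\psi\ge\varepsilon$ and $|x||D\psi|\le L$ off the origin.
\item[(iii)] $p\,w\,Q(D^2w)=|Dw|^2$ almost everywhere outside $\Omega$.
\item[(iv)] $|D(w^{1/p})|\le L$ outside $\Omega$.
\item[(v)] $w(x)\le w(y)$ whenever $|y|\ge|x|+a$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $0<\varepsilon<1$ and $K\ge2$ with $\varepsilon<u\,q(h)<K/2$ on $M$. By
\eqref{gauge} and homogeneity, $\varphi^{\varepsilon p}$ is a subsolution for
large $p$. Put
\[
g=\tfrac12\bigl(\varphi^{\varepsilon p}+\varphi^{Kp}\bigr).
\]
Call a subsolution on $\R^{n+1}$ a competitor if it is at most $g$, and let $w$
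be the supremum of all competitors. Then (i) holds. Below, $C$ does not depend
on $p$.

\smallskip\noindent{\it Regularity and {\rm(ii)}.}
Let $Z$ be one of the vector fields $x\cdot D$ and
$x_i\partial_j-x_j\partial_i$ $(i<j)$, and let $\Phi_s$ be its flow. Since
$\varphi$ is homogeneous, for $|s|\le1$ we have
\begin{gather*}
g\circ\Phi_s\le e^{Cp|s|}g,\qquad g(e^{-|s|}x)\le e^{-\varepsilon p|s|}g(x),\\
g\circ\Phi_s+g\circ\Phi_{-s}\le(2+C_ps^2)\,g .
\end{gather*}
If $v$ is a competitor, so is $e^{-Cp|s|}v\circ\Phi_s$. Hence $w$ inherits the
first inequality, and in the same way the second. This gives (ii) and, with
$0\le w\le g$, shows that $w$ is locally Lipschitz.

By compactness, $w$ is now a locally uniform limit of maxima of finitely many
competitors, so it is a competitor itself. Then so is
$(w\circ\Phi_s+w\circ\Phi_{-s})/(2+C_ps^2)$, and $w$ inherits the third
inequality. Thus $Z^2w\le C_pw$ as distributions. Since
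$\sum Z^2=|x|^2\Delta-(n-1)\,x\cdot D$, the Laplacian of $w$ is locally bounded
above off the origin. Matrices in
$\overline\Gamma_{k+1}\subset\overline\Gamma_2$ satisfy
$|A|\le\operatorname{tr}A$. Applying this to mollifications, we see that $w$ is
locally $C^{1,1}$ off the origin.

\smallskip\noindent{\it Proof of {\rm(iii)}.}
Let $x\notin\overline\Omega$ be a point where $w$ has a second order Taylor
polynomial $P$, with jet in $\CC$. If $w(x)=g(x)$, the jet of $g$ at $x$ also
lies in $\CC$. The level set of $g$ through $x$ is a dilate of $M$, and
$|D\log g|/p\ge K|D\varphi|/(2\varphi)$ there. So \eqref{E} gives
$u\,q(h)\ge K/2$ at a point of $M$, which is false. Hence $w(x)<g(x)$.

If (iii) failed at $x$, the jet would be interior to $\CC$. For small $\mu>0$
and then small $\delta$, the polynomial $P(y)+\mu(\delta^2/2-|y-x|^2)$ would be
a subsolution below $g$ in $B_\delta(x)$, smaller than $w$ near
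$\partial B_\delta(x)$. Replacing $w$ in this ball by the maximum of the two
would give a competitor exceeding $w$ at $x$, a contradiction.

\smallskip\noindent{\it Proof of {\rm(iv)}.}
By (ii), the oscillation of $\psi$ on each sphere $|x|=\rho$ is at most $\pi L$.
So Lemma~\ref{lower} gives
\begin{equation}\label{linear}
w^{1/p}\le C\max\{1,|x|\}.
\end{equation}
Now $|D(w^{1/p})|=w^{1/p}|D\psi|\le C$ outside $\Omega$ by (ii), and we enlarge
$L$.

\smallskip\noindent{\it Proof of {\rm(v)}.}
Let $\Pi$ be a half-space at distance at least $a/2$ from the origin, and let
$\iota$ be the reflection in $\partial\Pi$. On $\Pi$ we have $|\iota x|\le|x|$.
If $a$ is large, independently of $p$, then \eqref{linear} gives
\[
w\circ\iota\le(C|x|)^p\le\tfrac12\varphi^{2p}\le g\quad\text{on }\Pi .
\]
For $0<\theta<1$, the function equal to $\max\{w,\theta\,w\circ\iota\}$ on $\Pi$
and to $w$ elsewhere agrees with $w$ near $\partial\Pi$, so it is a competitor.
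Hence $w\circ\iota\le w$ on $\Pi$. If $|y|\ge|x|+a$, the points closer to $y$
than to $x$ form such a half-space, since its distance from the origin is
$(|y|^2-|x|^2)/(2|y-x|)\ge a/2$.
\end{proof}

\begin{lemm}\label{upper}
Fix $T>1$. For all large $p$, the function of Proposition~\ref{env} satisfies
$\psi(x)\ge T$ whenever $|x|\ge e^TR(\Omega)+a+1$.
\end{lemm}

\begin{proof}
Here $C$ depends on $\Omega$ and $T$ but not on $p$. By (i) and (ii), the set
$G=\{0<\psi<T+1\}$ lies outside $\Omega$ and inside a fixed ball, and
$C^{-1}\le|D\psi|\le C$ on $G$.

Let $e^{p\psi_i}$ be mollifications tending to $w$. Locally off the origin,
$\psi_i\to\psi$ in $C^1$, and $D^2\psi_i\to D^2\psi$ boundedly and almost
everywhere. For large $i$ and $0\le t\le T+1$, the level sets $\{\psi_i=t\}$
bound admissible domains $\Omega^i_t$ inside a fixed ball. So \eqref{mass},
Lemma~\ref{mono} and Fatou's lemma give
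\begin{equation}\label{Hk}
\int_GH_k\,dx\le C .
\end{equation}

Write $S_j=\sigma_j(D^2\psi)$ and
$\tau_j=T_j(D^2\psi)D\psi\cdot D\psi=|D\psi|^{j+2}\sigma_j(\kappa)$. Since
$D^2w=pw(D^2\psi+p\,D\psi\otimes D\psi)$, formula \eqref{rank1} turns (iii) into
\[
k(S_{k+1}+p\tau_k)=\ell\,|D\psi|^2(S_k+p\tau_{k-1}),
\]
that is,
\begin{equation}\label{excess}
p\,k\tbinom nk|D\psi|^{k+2}E=\ell\,|D\psi|^2S_k-kS_{k+1}
\qquad\text{a.e. in }G .
\end{equation}
We integrate the right side by parts, using
\begin{align*}
\operatorname{div}(T_kD\psi)&=(k+1)S_{k+1},\\
\operatorname{div}(|D\psi|^2T_{k-1}D\psi)&=(k+2)|D\psi|^2S_k-2\tau_k .
\end{align*}
These hold for $\psi_i$, and so for $\psi$ as distributions. Let
$\delta=p^{-1/2}$. Take a cutoff $\eta\ge0$, compactly supported in $(0,T+1)$,
with $\eta=1$ on $[\delta,T]$, $\eta\le 1$ and $|\eta'|\le C/\delta$. With
$\eta=\eta(\psi)$,
\begin{align*}
(k+1)\int\eta S_{k+1}&=-\int\eta'\tau_k,\\
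(k+2)\int\eta|D\psi|^2S_k&=\int\bigl(2\eta\tau_k-\eta'|D\psi|^2\tau_{k-1}\bigr).
\end{align*}
By \eqref{E}, both $\tau_k$ and $\tau_{k-1}$ lie between $0$ and $CH_k$ on $G$.
Therefore \eqref{Hk} and \eqref{excess} yield
\[
\int\eta(\psi)E\,dx\le\frac C{p\delta}=C\delta .
\]

The same bound holds for $\psi_i$ when $i$ is large. By (i), we also have
$\Omega^i_\delta\subset(1+C\delta)\Omega$. Applying \eqref{growth} on
$[\delta,T]$ and Lemma~\ref{mono}, we get
\[
R(\Omega_T^i)\le e^TR(\Omega)+C\delta\le e^TR(\Omega)+1
\]
for large $p$. By Lemma~\ref{mono} again, $\partial\Omega^i_T$ contains a point
with $|x|\le R(\Omega_T^i)$. Letting $i\to\infty$, we find $x$ with $\psi(x)=T$
and $|x|\le e^TR(\Omega)+1$. Now use (v).
\end{proof}

\medskip

It remains to move the level sets inward. This rests on a matrix inequality,
which for positive definite matrices is a form of the Marcus--Lopes inequality
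\cite{ML}.

\begin{lemm}\label{matrix}
Let $A\in\Gamma_{k+1}$ and $P>0$, and let $\tilde A$ be symmetric with
\[
\tilde A(y,y)\ge A(y+\zeta,y+\zeta)-P(\zeta,\zeta)\qquad\text{for all }y,\zeta.
\]
Then $\tilde A\in\Gamma_{k+1}$ and $1/Q(\tilde A)\le1/Q(A)-1/Q(P)$.
\end{lemm}

\begin{proof}
Taking $y=0$ gives $A\le P$. After subtracting a small multiple of $I$ from $A$,
we may assume that $A$ is invertible and $A<P$. Put
\[
A_t=(A^{-1}-tP^{-1})^{-1}=A+tA(P-tA)^{-1}A .
\]
Then $A_t\ge A$ for $0\le t\le1$, and maximizing over $\zeta$ gives
$\tilde A\ge A_1$. The real rational function $F(t)=-1/Q(A_t)$ is finite on
$[0,1]$, and $F(t)/t\to1/Q(P)$ as $t\to\infty$.

If $\operatorname{Im}t>0$, then $A^{-1}-tP^{-1}$ has negative definite imaginary
part, so the eigenvalues $\lambda$ of $A_t$ lie in the upper half-plane. By the
Gauss--Lucas theorem, elementary symmetric functions of numbers in that
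half-plane do not vanish. So $\sigma_k(\lambda)$ and $\sigma_{k+1}(\lambda)$ are
nonzero, and so is
$\sigma_{k+1}(\lambda,z)=\sigma_{k+1}(\lambda)+z\sigma_k(\lambda)$ whenever
$\operatorname{Im}z>0$. Hence $\operatorname{Im}Q(A_t)\ge0$ and
$\operatorname{Im}F(t)\ge0$.

A real rational function with this property has only real simple poles, with
negative residues, and grows at most linearly. Thus
\[
F(t)=\frac t{Q(P)}+c_0+\sum_j\frac{c_j}{t_j-t},\qquad c_j>0\ \ (j\ge1),
\]
and $F(1)-F(0)\ge1/Q(P)$.
\end{proof}

\begin{lemm}\label{conv}
Let $w\le(C+L|x|)^p$ be a subsolution on $\R^{n+1}$, let $0<r<1/L$, and put
$v(z)=(|z|/r)^p$. Then
\[
\tilde w(x)=\max_z\,\{w(x+z)-v(z)\}
\]
is a locally Lipschitz subsolution.
\end{lemm}

\begin{proof}
For $x$ in a bounded set, the maximizers stay in a bounded set. So
$\tilde w(x)=\max_y\{w(y)-v(y-x)\}$ is locally semiconvex, and by approximation
we may assume $w$ smooth. It suffices to check the jet of $\tilde w$ at a point
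$x$ where it has a second order expansion. If $z$ is a maximizer, then
\[
\tilde w(x+y)\ge w(x+z+y+\zeta)-v(z+\zeta),
\]
with equality at $y=\zeta=0$. Hence $D\tilde w(x)=Dw(x+z)=Dv(z)=:\xi$, and the
Hessians $\tilde A=D^2\tilde w(x)$, $A=D^2w(x+z)$, $P=D^2v(z)$ satisfy the
inequality assumed in Lemma~\ref{matrix}.

If $\xi=0$, then $z=0$ and $\tilde A\ge A$, so the jet lies in $\CC$. Otherwise
$A\in\Gamma_{k+1}$ and $P>0$. By \eqref{Qq} with $e=z/|z|$, we have
$Q(P)\le|\xi|/|z|=|\xi|^2/(p\,v(z))$. Lemma~\ref{matrix} gives
$\tilde A\in\Gamma_{k+1}$ and
\[
\frac1{Q(\tilde A)}\le\frac{p\,w(x+z)}{|\xi|^2}-\frac{p\,v(z)}{|\xi|^2}
=\frac{p\,\tilde w(x)}{|\xi|^2}.\qedhere
\]
\end{proof}

\medskip

\noindent{\bf Proof of Proposition \ref{BM}.}
Take $w$ from Proposition~\ref{env}, and let $r<\varepsilon/L$ be so small that
$\Omega_{-r}$ is admissible. By (i) and (iv),
$w^{1/p}\le1+L\operatorname{dist}(\cdot,\Omega)$, so Lemma~\ref{conv} applies.
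We check that $\tilde w$ and $\Omega_{-r}$ satisfy the hypotheses of
Lemma~\ref{lower}.

Let $x\in\Omega_{-r}$. If $|z|\le r$, then $w(x+z)\le1$. If $|z|>r$, then
$w(x+z)^{1/p}\le1+L(|z|-r)\le|z|/r$. Thus $\tilde w\le1$ on $\Omega_{-r}$.

Next let $\tilde w$ be differentiable at $x$, with $\tilde w(x)>1$. Let $z$ be a
maximizer and $y=x+z$. Then $w(y)>1+v(z)$, so $y\notin\overline\Omega$ and
$|z|\le r\,w(y)^{1/p}$. By (ii) and (iv),
\[
x\cdot D\tilde w(x)=p\,w(y)\,(y-z)\cdot D\psi(y)\ge p(\varepsilon-rL)>0 .
\]

Now fix $T>1$, take $p$ large, and set
\[
\rho=e^TR(\Omega)+a+1-2^{-1/p}re^T .
\]
This is positive because $B_r\subset\Omega$. For $|x|=\rho$, choose $z$ in the
direction of $x$ with $|z|=2^{-1/p}re^T$. Lemma~\ref{upper} gives
$\tilde w(x)\ge e^{pT}-v(z)=\frac12e^{pT}$. By Lemma~\ref{lower},
\[
e^T\le4^{1/p}\max\{1,\rho/R(\Omega_{-r})\}.
\]
Letting $p\to\infty$, we obtain
$e^TR(\Omega_{-r})\le e^T(R(\Omega)-r)+a+1$. Divide by $e^T$ and let
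$T\to\infty$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
For $m=0$ the statement is the isoperimetric theorem. A $k$-convex domain is
$m$-convex for $m\le k$, so we may assume $1\le m=k\le n-1$.

\smallskip\noindent{\it Case 1. $\Omega$ is admissible.}
By \eqref{var} with $f=-1$, the derivative of $R(\Omega_{-r})$ at $r=0$ is
$-W_k/R^{n-k}$. Proposition~\ref{BM} says that this is at most $-1$, which is
\eqref{AF}.

\smallskip\noindent{\it Case 2. $\kappa\in\overline\Gamma_k$ and $u\ge0$.}
Choose $c>0$ with $ch^2<I$ on $M$, and let $X_s=X+sf\nu$ with $f=c-|X|^2/2$.
Then $\nabla f=-X^\top$ and $\nabla^2f=uh-I$. The variation $2fh$ of the metric
commutes with $h$, so in suitable orthonormal frames
\begin{align*}
h_s&=(1-su)\,h+s\,(I-fh^2)+O(s^2),\\
u_s&=(1-su)\,u+s\,(c+|X|^2/2)+O(s^2).
\end{align*}
Since $I-fh^2>0$, the hypersurface $X_s$ bounds an admissible domain for small
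$s>0$. Letting $s\to0$ proves \eqref{AF}. This also shows that $M$ is connected.

\smallskip\noindent{\it Equality.}
Balls give equality. Conversely, suppose that equality holds for $\Omega$. As
$M$ has an elliptic point, $W_k>0$, and we rescale so that $W_{k-1}=W_k=1$.

Let $\Sigma$ be the set of points $X\ne0$ of $M$ at which the tangent plane
supports $\Omega$ and all $\kappa_i>0$. By Sard's theorem $\nu(\Sigma)$ has full
measure in $\Sn$, so $\int_\Sigma H_n\ge|\Sn|$. At $X\in\Sigma$ we have $u>0$.
Otherwise the segment from $0$ to $X$ would lie both in $\overline\Omega$ and in
the supporting plane, hence in $M$, contradicting $\kappa_i>0$.

Small variations supported near a point of $\Sigma$ therefore stay within
Case~2. So the first variation of $W_k^{1/(n-k)}-W_{k-1}^{1/\ell}$ vanishes for
them, and \eqref{var} gives $H_{k+1}=H_k$ on $\Sigma$. By Newton's inequality,
\[
H_n\le H_k,\qquad H_k\ge H_{k-1}\ge\dots\ge H_0=1\qquad\text{on }\Sigma .
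\]
Consequently
\[
|\Sn|\le\int_\Sigma H_n\le\int_\Sigma H_k\le\int_MH_k=|\Sn| ,
\]
and $H_k=0$ almost everywhere off $\Sigma$. The continuous function $H_k$ thus
takes no value in $(0,1)$. Since $M$ is connected, $H_k\ge1$ on $M$, and
$\Sigma$ has full measure. Now $H_k\ge H_{k-1}$ on $M$, and the two have the same
integral. Hence $H_{k-1}=H_k=H_{k+1}>0$ on $M$. Every point is umbilic, and
$\Omega$ is a ball. \qed

\medskip

To our knowledge, \eqref{AF} remains open for general $k$-convex domains. It has
recently been extended to spiral-starshaped domains \cite{Li}, and to all mean
convex domains in $\R^3$ \cite{R3}. In the argument above, starshapedness gives
the monotonicity in Lemma~\ref{mono} and the lower bound for $|D\psi|$ that lets
us remove the weight from \eqref{excess}.

\end{document}
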